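\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}
\newtheorem{Ex}[Def]{Example}
\theoremstyle{plain}
\newtheorem{Th}[Def]{Theorem}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Fact}[Def]{Fact}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\Rf}{\mathbf{Ref}}
\DeclareMathOperator{\Res}{Res}
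\DeclareMathOperator{\sgn}{sgn}

\title[Finite monodromy and algebraicity of $F_C$]
{Finite monodromy and algebraicity of Lauricella's $F_C$ for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all complex parameters for which Lauricella's system $E_C(a,b,c)$
has a finite monodromy group. This removes the irreducibility hypothesis
from theorems of Kato and Goto. We also find all parameters for which the
series $F_C(a,b,c;x)$ is algebraic. The second list contains series in three
and four variables that are governed by the Weyl group of type $E_6$ and by
the Hessian reflection group.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge2$, $[n]=\{1,\dots,n\}$ and $\N=\{0,1,2,\dots\}$. We study
Lauricella's series
\[
 F_C(a,b,c;x)=\sum_{m\in\N^n}
 \frac{(a)_{|m|}(b)_{|m|}}{\prod_{k=1}^n (c_k)_{m_k}\,m_k!}\,x^m ,
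 \qquad |m|=m_1+\dots+m_n,
\]
and its system $E_C(a,b,c)$ of differential equations, which has rank $2^n$.
The series is defined when no $c_k$ lies in $\Z_{\le0}$, and it converges on
$D_C=\{\sum_k\sqrt{|x_k|}<1\}$. The system is defined for all complex
parameters. We write $\Mon$ for its monodromy group. Put
\[
 c_0=a-b+1,\qquad s_K=a+\sum_{k\in K}(1-c_k)\quad(K\subset\{0,1,\dots,n\}),
\]
and, for $I\subset[n]$, put $a^I=s_I$ and $b^I=s_{I\cup\{0\}}$. We call $I$
\emph{resonant} if $a^I$ or $b^I$ is an integer, and \emph{positive} if $a^I$
or $b^I$ is a positive integer. The parameters are called resonant if some $I$
is. Nonresonance is the irreducibility condition of \cite{HT} and \cite{GM}.

For nonresonant parameters, the finiteness of $\Mon$ was decided by Kato
\cite{Kato} when $n=2$. For general $n$ it was decided by Bod \cite{Bod},
through the criterion of Beukers \cite{Beukers}, and by Goto \cite{Goto},
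through the monodromy matrices. For real parameters we set
\[
 d_k=\|c_k\|\quad(0\le k\le n),\qquad
 d_{n+1}=\Big\|c_1+\dots+c_n-a-b-\frac{n-1}{2}\Big\|,
\]
where $\|\cdot\|$ is the distance to the nearest integer. A \emph{Schwarz pair}
is one of the unordered pairs
\[
 \{\tfrac12,r\}\ \ (r\in\Q,\ 0<r\le\tfrac12),\quad
 \{\tfrac13,\tfrac13\},\ \{\tfrac13,\tfrac14\},\ \{\tfrac13,\tfrac15\},\
 \{\tfrac13,\tfrac25\},\ \{\tfrac15,\tfrac25\}.
\]
In these terms, the main theorem of \cite{Goto} says that, for $n\ge3$, the
group $\Mon$ is finite and irreducible exactly when $n$ of $d_0,\dots,d_{n+1}$
equal $1/2$ and the other two form a Schwarz pair.

Less is known in the resonant case. In one variable, the reducible Gauss
equation goes back to Schwarz \cite{Schwarz}, and F\"urnsinn and Yurkevich
\cite{FY} decided the algebraicity of ${}_pF_q$ for arbitrary parameters.
In two variables, Beazley Cohen and Wolfart \cite{BCW} obtained some results on
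reducible algebraic $F_2$, $F_3$ and $F_4$, and Mimachi and Sasaki \cite{MS}
studied the reducible monodromy of $F_1$. For $F_C$ with a single resonance,
invariant subspaces are described in \cite{GM}, and a subsystem of rank $2^n-1$
is studied in \cite{Banana}. We know of no earlier classification that covers
resonant $F_C$.

Our first theorem, together with those of Kato and Goto, lists every finite
$\Mon$.

\begin{Th}\label{th:system}
Suppose that the parameters are resonant. Then $\Mon$ is finite if and only if
they are rational and one of the following holds.
\begin{enumerate}
\item[(R1)] We have $c_0,\dots,c_n\in\frac12+\Z$ and $2a\in\Z$. The integers
 among the $s_K$ are all positive or all nonpositive.
\item[(R2)] Exactly one of $c_0,\dots,c_n$, say $c_l$, is an integer. There is
 $e\in\{0,1\}$ such that, whenever $l\notin K$ and $|K|\equiv e\pmod2$, the
 numbers $s_K$ and $s_{K\cup\{l\}}$ are integers and exactly one of them is
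 positive.
\item[(R3)] We have $n=2$ and all $s_K$ are integers. There is $K_0$ such that
 $s_K>0$ if and only if $|K\triangle K_0|\le1$.
\end{enumerate}
\end{Th}

The answer now depends on more than the parameters modulo $\Z$. For instance,
if all of $c_1,\dots,c_n$ equal $1/2$, then $\Mon$ is finite for
$(a,b)=(-n,1)$ and infinite for $(a,b)=(1,1)$.

A reducible system may have algebraic solutions although $\Mon$ is infinite.
To detect them, we use a subquotient $V^\circ$ of the solution space, defined
for $c_1,\dots,c_n\notin\Z$, whose dimension is the number of nonresonant $I$
(Definition \ref{def:core}). Let $\Mon^\circ$ be the group induced on
$V^\circ$. It equals $\Mon$ in the nonresonant case, so the next theorem
extends that of Goto.

\begin{Th}\label{th:core}
Let $n\ge3$ and $c_1,\dots,c_n\notin\Z$. Then $\Mon^\circ$ is finite if and only
if the parameters are rational and one of the following holds.
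\begin{enumerate}
\item[(A)] Among $d_0,\dots,d_{n+1}$, there are $n$ that equal $1/2$, and the
 other two either form a Schwarz pair or have sum $1/2$.
\item[(B)] Three of $d_0,\dots,d_{n+1}$ equal $1/3$, and the others equal $1/2$.
\item[(C)] We have $n\in\{3,4\}$, $d_0=\dots=d_4=1/3$ and $3a\in\Z$.
 If $n=4$, then also $d_5=1/2$.
\end{enumerate}
\end{Th}

The list for $n=2$ is given in Proposition \ref{prop:n=2}. With these lists, the
following criterion is explicit. It omits only the case where $a$ or $b$ lies
in $\Z_{\le0}$, in which $F_C$ is a polynomial.

\begin{Th}\label{th:series}
Suppose that none of $a,b,c_1,\dots,c_n$ lies in $\Z_{\le0}$, and put
$Z=\{k\in[n]\mid c_k\in\Z\}$. Then $F_C(a,b,c;x)$ is algebraic over $\C(x)$ if
and only if the parameters are rational and one of the following holds.
\begin{enumerate}
\item[(S1)] We have $Z=\emptyset$ and $a,b\notin\Z$, every resonant $I$ is
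 positive, and $\Mon^\circ$ is finite.
\item[(S2)] We have $|Z|\le1$, and every $I\subset[n]\setminus Z$ is positive.
\item[(S3)] We have $n=2$, all of $a,b,c_1,c_2$ are integers, and
 $\max(a,b)\ge\max(c_1,c_2)$.
\end{enumerate}
\end{Th}

For example, the series
\[
 F_C\big(\tfrac13,\tfrac23,(\tfrac13,\tfrac13,\tfrac23,\tfrac23);
 x_1,x_2,x_3,x_4\big)
\]
is algebraic, and its Galois group is $W(E_6)\times\Z/3\Z$
(Section \ref{sec:str}). This group is primitive, whereas a finite irreducible
$\Mon$ is always imprimitive for $n\ge3$ \cite[Corollary 3.4]{Goto}.

Our starting point is the monodromy formula of \cite{G16} and \cite{GM}. As in
Beukers and Heckman \cite{BH}, we test finiteness by the definiteness of a
Hermitian form and of its Galois conjugates. We rewrite this test as a symmetric
system of linear inequalities, and solve the system by averaging over the Galois
group. We then compare $V^\circ$ with the solution space itself, which is where
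the integer parts of the parameters enter. No computer calculation is used.

\section{Preliminaries}
We use the notation
\begin{gather*}
 \al=e^{2\pi\ii a},\quad \be=e^{2\pi\ii b},\quad \ga_k=e^{2\pi\ii c_k},\quad
 \ga_I=\prod_{k\in I}\ga_k,\quad \de=(-1)^{n+1}\frac{\ga_{[n]}}{\al\be}.
\end{gather*}
Thus $I$ is resonant if and only if $\ga_I\in\{\al,\be\}$. We put
$\vep_k(I)=-1$ for $k\in I$ and $\vep_k(I)=1$ otherwise. The $k$th unit vector
is denoted by $\one_k$.

\subsection{The system and its symmetries}\label{sub:sym}
With $\theta_k=x_k\partial/\partial x_k$ and $\theta=\sum_k\theta_k$, the system
$E_C(a,b,c)$ is
\begin{equation}\label{eq:system}
 \big[\theta_k(\theta_k+c_k-1)-x_k(\theta+a)(\theta+b)\big]f=0\qquad(k\in[n]).
\end{equation}
Let $X\subset(\C^\times)^n$ be the set where all the sums
$1\pm\sqrt{x_1}\pm\dots\pm\sqrt{x_n}$ are nonzero.

\begin{Fact}\label{fact:reg}
For all parameters, the solutions of \eqref{eq:system} form a local system of
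rank $2^n$ on $X$, and they have moderate growth.
\end{Fact}

The first assertion is in \cite{HT}. For the second, if $f$ is a solution, then
\[
 t_0^{-a}(t_0')^{-b}\prod_{k=1}^n(t_k')^{c_k-1}\cdot
 f\Big(\frac{t_1t_1'}{t_0t_0'},\dots,\frac{t_nt_n'}{t_0t_0'}\Big)
\]
solves the $A$-hypergeometric system whose toric ideal is generated by the
operators $\partial_{t_k}\partial_{t_k'}-\partial_{t_0}\partial_{t_0'}$. This
ideal is homogeneous, so that system is regular for all parameters by Hotta's
theorem \cite[Theorem 2.4.11]{SST}. Consequently, a solution is algebraic if and
only if it has finitely many branches.

We use four symmetries of the system:
\begin{itemize}
\item permutations of the variables;
\item the exchange of $a$ and $b$;
\item multiplication by $x_k^{1-c_k}$, which sends solutions for the parameters
 $a+1-c_k$, $b+1-c_k$, with $2-c_k$ in place of $c_k$, to solutions of
 $E_C(a,b,c)$;
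\item the inversion $f\mapsto x_n^{-a}f(x_1/x_n,\dots,x_{n-1}/x_n,1/x_n)$, which
 sends solutions of $E_C(a,a+1-c_n,(c_1,\dots,c_{n-1},c_0))$ to solutions of
 $E_C(a,b,c)$; see \cite[Remark 5.10]{G16}.
\end{itemize}
On the family $(s_K)$, the second and third act by $K\mapsto K\triangle\{0\}$
and $K\mapsto K\triangle\{k\}$. The first and fourth generate all permutations
of $\{0,\dots,n\}$. Hence (R1), (R2) and (R3) are invariant. So is the
finiteness of $\Mon$, provided that the exponent of the monomial factor is
rational.

\begin{Lem}\label{lem:holo}
If a family of local solutions depends holomorphically on the parameters, then
so does its continuation along any path in $X$.
\end{Lem}
\begin{proof}
The leading forms $\xi_k^2-x_k(\xi_1+\dots+\xi_n)^2$ of \eqref{eq:system} do not
involve the parameters. For $x\in X$ their only common zero is $\xi=0$. Hence,
near any point of $X$, they generate all forms of some degree $N$, with
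coefficients holomorphic in $x$. So each $\theta_1^{m_1}\cdots\theta_n^{m_n}f$
with $|m|=N$ is a combination of those with $|m|<N$, with coefficients that are
holomorphic in $x$ and polynomial in the parameters. Along a path, this gives a
linear ordinary differential system that is holomorphic in the parameters.
\end{proof}

\subsection{Circuit transformations}
Take a base point in $D_C\cap X$. By \cite{G16}, $\Mon$ is generated by
transformations $\CM_0,\CM_1,\dots,\CM_n$. For $k\in[n]$, $\CM_k$ is the
continuation $x_k\mapsto e^{2\pi\ii}x_k$ inside $D_C$. The transformation
$\CM_0$ comes from a loop around $\sum_k\sqrt{x_k}=1$.

Assume that $c_1,\dots,c_n\notin\Z$. Put $c_k^I=2-c_k$ for $k\in I$ and
$c^I_k=c_k$ otherwise. The functions
\[
 f_I=\prod_{k\in I}x_k^{1-c_k}\cdot F_C(a^I,b^I,c^I;x)\qquad(I\subset[n])
\]
form a basis of solutions. The transformation $\CM_k$ multiplies $f_I$ by
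$\ga_k^{-1}$ if $k\in I$, and fixes it otherwise. We define
\begin{gather*}
 p_I=\kappa\,\frac{\prod_k\Ga(c_k^I)}{\Ga(a^I)\Ga(b^I)},\qquad
 q_I=\frac{\prod_k\Ga(1-c_k^I)}{\Ga(1-a^I)\Ga(1-b^I)},\qquad
 u=\sum_Iq_If_I,\\
 \la_I=\frac{(1-\ga_I/\al)(1-\ga_I/\be)}{\prod_k(1-\ga_k^{-\vep_k(I)})},
 \qquad \kappa=(2\pi\ii)^{2-n}e^{\pi\ii(c_1+\dots+c_n-a-b)}.
\end{gather*}
Note that $q_I=0$ if and only if $I$ is positive, and $p_I=0$ if and only if
$a^I$ or $b^I$ lies in $\Z_{\le0}$. The reflection formula gives
\begin{equation}\label{eq:sine}
 \la_I=p_Iq_I=C\,(-1)^{|I|}\sin\pi a^I\,\sin\pi b^I ,
\end{equation}
where $C\ne0$ does not depend on $I$.

\begin{Fact}[{\cite{G16}; see \cite[Section 2.2]{GM}}]\label{fact:M0}
If the parameters are nonresonant, $c_1,\dots,c_n\notin\Z$ and $\de\neq1$, then
$\CM_0(q_If_I)=q_If_I-\la_Iu$ for all $I$.
\end{Fact}

We divide by $q_I$ and apply Lemma \ref{lem:holo}. This gives, for all $a$ and
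$b$, and for $c_1,\dots,c_n\notin\Z$,
\begin{equation}\label{eq:M0}
 \CM_0f_I=f_I-p_Iu .
\end{equation}

\subsection{Known finiteness results}
\begin{Fact}[{\cite[Theorem 1]{Kato}, \cite[Theorem 1.1]{Goto}}]\label{fact:KG}
For nonresonant parameters, $\Mon$ is finite if and only if both of the
following hold.
\begin{enumerate}
\item[(i)] The Gauss equation with parameters $(a,b,c_k)$ has finite irreducible
 monodromy for each $k\in[n]$. In particular, all parameters are rational.
\item[(ii)] At least $n$ of $d_0,\dots,d_{n+1}$ equal $1/2$, or else $n=2$ and
 $d_3=1/2$.
\end{enumerate}
\end{Fact}

For a root of unity $\om$, let $y(\om)=|\arg\om|/2\pi\in[0,1/2]$. The letter
$\sigma$ will run over the Galois group of a cyclotomic field containing all the
roots of unity under consideration. The next statement is the interlacing
criterion \cite[Theorem 4.8]{BH} combined with Schwarz's list \cite{Schwarz}
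(see also \cite[Table 1]{Bod}), for Gauss equations with one exponent difference
equal to $1/2$.

\begin{Fact}\label{fact:Schwarz}
Roots of unity $\om,\om'$ satisfy $y(\om^\sigma)+y(\om'^\sigma)<1/2$ for all
$\sigma$ if and only if $\{\frac12-y(\om),\frac12-y(\om')\}$ is a Schwarz pair.
\end{Fact}

\begin{Fact}[\cite{ST}]\label{fact:ST}
A finite irreducible subgroup of $\mathrm{GL}_3(\C)$ that is generated by
reflections of order at least $3$ is the Hessian group $G_{25}$, of order $648$.
Its reflections have order $3$. Two non-proportional unit roots $v,v'$ satisfy
$|\langle v,v'\rangle|^2\in\{0,1/3\}$.
\end{Fact}

We also use an elementary observation. Let a finite linear group contain an
element $M\ne1$ of the form $Mv=v-\phi(v)u$, and take an invariant inner
product. Since $\ker(1-M)$ is the orthogonal complement of the image of $1-M$,
we have
\begin{equation}\label{eq:unitary}
 \phi(u)\ne0,\qquad
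 \phi(v)=\phi(u)\,\frac{\langle v,u\rangle}{\langle u,u\rangle}.
\end{equation}

\section{Nonresonant part of the monodromy}
In this section and the next, we assume that $c_1,\dots,c_n\notin\Z$.

\begin{Def}\label{def:core}
Let $V^\circ$ have a basis $\ee_I$ indexed by the nonresonant $I\subset[n]$.
Put $\uu=\sum_I\ee_I$, and define a linear form by $\phi(\ee_I)=\la_I$. Set
\[
 M_0v=v-\phi(v)\uu,\qquad
 M_k\ee_I=\begin{cases}\ga_k^{-1}\ee_I&(k\in I),\\ \ee_I&(k\notin I).\end{cases}
\]
We denote by $\Mon^\circ$ the group generated by $M_0,\dots,M_n$. We denote by
$\Rf^\circ$ the subgroup generated by the $M^mM_0M^{-m}$, where
$M^m=M_1^{m_1}\cdots M_n^{m_n}$ and $m\in\Z^n$.
\end{Def}

By \eqref{eq:M0}, the map $\ee_I\mapsto q_If_I$ identifies $V^\circ$ with the
span of the $f_I$ with $q_I\neq0$, taken modulo those of them that have $p_I=0$.
The group $\Mon^\circ$ depends only on $\{\al,\be\}$ and the $\ga_k$. The vectors
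$M^m\uu$ span $V^\circ$, because the $\ee_I$ belong to distinct characters of
$\langle M_1,\dots,M_n\rangle$. We put $\tau(m)=\phi(M^m\uu)$.

\begin{Lem}\label{lem:tau}
\begin{enumerate}
\item[(i)] Each $\tau(m)$ is a Laurent polynomial in $\al,\be,\ga_1,\dots,\ga_n$
 with integer coefficients. Moreover, $\tau(0)=1-\de$ and
 $\tau(\one_k)=1+\ga_k^{-1}$.
\item[(ii)] If $V^\circ=0$, then all $\ga_k$ equal $-1$ and
 $\{\al,\be\}=\{1,-1\}$.
\item[(iii)] If $\Mon^\circ$ is finite, then the parameters are rational.
\item[(iv)] If $\Mon^\circ$ is finite and no $\ga_k$ $(k\in[n])$ equals $-1$,
 then $\Rf^\circ$ is irreducible on $V^\circ$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) For $l\in\Z$, the function
\begin{equation}\label{eq:g}
 g_l(\ga)=\frac1{1-\ga^{-1}}+\frac{\ga^l}{1-\ga}=\frac{\ga-\ga^l}{\ga-1}
\end{equation}
is an integral Laurent polynomial, with $g_{-1}=1+\ga^{-1}$, $g_0=1$, $g_1=0$
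and $g_2=-\ga$. Expanding the numerator of $\la_I$ and summing over all $I$, we
find
\[
 \tau(m)=\prod_kg_{-m_k}(\ga_k)-\frac{\al+\be}{\al\be}\prod_kg_{1-m_k}(\ga_k)
 +\frac1{\al\be}\prod_kg_{2-m_k}(\ga_k).
\]
The assertions follow. The value of $\tau(\one_k)$ uses $n\ge2$.

(ii) Here $\tau=0$, so $\ga_k=-1$. The values $\ga_I=1$ and $\ga_I=-1$ both
occur, and each lies in $\{\al,\be\}$.

(iii) By (ii), we may assume $V^\circ\ne0$. Then $\de=\det M_0$ is a root of
unity. Either $\ga_k^{-1}$ is an eigenvalue of $M_k$, or $M_k=1$. In the second
case $\tau(\one_k)=\tau(0)$, so $\ga_k^{-1}=-\de$. Hence all $\ga_k$, and also
$\al\be$, are roots of unity. In the resonant case, $\al$ or $\be$ equals some
$\ga_I$, and we are done. In the nonresonant case, Fact \ref{fact:KG} applies.

(iv) We adapt an argument of \cite{GK}. A $\Rf^\circ$-invariant subspace either
contains the root $M^m\uu$ or is orthogonal to it. By (i) and
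\eqref{eq:unitary}, $M^m\uu$ and $M^{m+\one_k}\uu$ are never orthogonal. So the
same alternative holds for all $m$.
\end{proof}

From now on in this section, the parameters are rational. Their
\emph{conjugates} are the parameters that correspond to
$(\al^\sigma,\be^\sigma,\ga^\sigma)$. Conjugation does not change the set of
resonant $I$.

\begin{Prop}\label{prop:pos}
The group $\Mon^\circ$ is finite if and only if, for every conjugate of the
parameters, all nonzero $\la_I$ have the same argument.
\end{Prop}
\begin{proof}
We follow the method of \cite{BH}, and may assume $V^\circ\neq0$. If
$\Mon^\circ$ is finite, then so are its conjugates. The $\ee_I$ are orthogonal
for an invariant inner product. Hence \eqref{eq:unitary} shows that each nonzero
$\la_I$ is a positive multiple of $1-\de\ne0$.

Conversely, suppose that the nonzero $\la_I$ have the same argument. Their sum
is $1-\de$, so $\de\neq1$. Give $V^\circ$ the inner product for which the
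$\ee_I$ are orthogonal and $\langle\ee_I,\ee_I\rangle=\la_I/(1-\de)$. Then
$\langle\uu,\uu\rangle=1$ and $M_0v=v-(1-\de)\langle v,\uu\rangle\uu$. So all
the generators are unitary and of finite order. The same holds for each
conjugate. By Lemma \ref{lem:tau} (i), the group preserves the finitely
generated module $\sum_m\Z[\al,\be,\ga_1,\dots,\ga_n]M^m\uu$. The embeddings
$\sigma$ make this module a lattice in a Euclidean space on which the group acts
by isometries. Therefore the group is finite.
\end{proof}

To express this condition by inequalities, we put
\[
 w_0=b-a-\tfrac12,\qquad w_k=c_k-\tfrac12\quad(k\in[n]),\qquad
 w_{n+1}=a+b-w_1-\dots-w_n .
\]
We may add integers to the parameters and exchange $a$ and $b$. In this way we
first arrange $|w_k|<1/2$ for $k\in[n]$, then $|w_{n+1}|\le1/2$, and finally
$|w_0|\le1/2$. We always use this \emph{normalization} when we refer to the
$w_k$. Put
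\[
 \om_0=-\be/\al,\qquad \om_k=-\ga_k\quad(k\in[n]),\qquad \om_{n+1}=-\de^{-1}.
\]
Then $|w_k|=y(\om_k)=\frac12-d_k$ for $0\le k\le n+1$. Let $L=\{0,\dots,n\}$ if
$n$ is even, and $L=\{0,\dots,n+1\}$ if $n$ is odd.

\begin{Lem}\label{lem:ineq}
The nonzero $\la_I$ have the same argument if and only if
\begin{equation}\label{eq:ineq}
 \sum_{k=0}^{n+1}\eta_kw_k\le\frac12\qquad
 \text{for all }\eta\in\{\pm1\}^{n+2}\text{ with }\prod_{k\in L}\eta_k=-1 .
\end{equation}
In this case, $I$ is resonant if and only if equality holds for one of the two
such $\eta$ that satisfy $\eta_k=\eta_{n+1}\vep_k(I)$ for all $k\in[n]$.
\end{Lem}
\begin{proof}
For $\vep\in\{\pm1\}^n$, put
\begin{gather*}
 S(\vep)=w_{n+1}+\sum_{k=1}^n\vep_kw_k,\qquad
 r(\vep)=\tfrac12+\vep_1\cdots\vep_nw_0\in[0,1],\\
 H(\vep)=\cos\pi S(\vep)-\cos\pi r(\vep)
 =\cos\pi S(\vep)+\vep_1\cdots\vep_n\sin\pi w_0 .
\end{gather*}
For $\vep=\vep(I)$ we have $a^I+b^I=|I|+S(\vep)$. Hence \eqref{eq:sine} gives
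$\la_I=-\frac12C\,H(\vep(I))$. The mean of $H$ is
$\prod_{k=1}^{n+1}\cos\pi w_k\ge0$. So the nonzero $\la_I$ have the same
argument if and only if $H\ge0$ everywhere.

Now $H(\vep)\ge0$ means that $|S(\vep)-2m(\vep)|\le r(\vep)$ for some integer
$m(\vep)$. Suppose that this holds for all $\vep$. If $\vep$ and $\vep'$ differ
only in the $k$th entry, then $r(\vep)+r(\vep')=1$, and so
\[
 |2m(\vep)-2m(\vep')|\le1+2|w_k|<2 .
\]
Thus $m$ is constant. Averaging over $\vep$ gives $|w_{n+1}-2m|\le1/2$, so
$m=0$. Therefore $H\ge0$ everywhere if and only if $\pm S(\vep)\le r(\vep)$ for
all $\vep$. In that case, $H(\vep)=0$ exactly when one of these two inequalities
is an equality. They become \eqref{eq:ineq} when we put $\eta_{n+1}=\pm1$,
$\eta_k=\eta_{n+1}\vep_k$ and $\eta_0=-\vep_1\cdots\vep_n$.
\end{proof}

\begin{Lem}\label{lem:parity}
Suppose that $n\in\{3,4\}$ and $d_0=\dots=d_4=1/3$, and that $d_5=1/2$ if $n=4$.
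Then \eqref{eq:ineq} holds if and only if $3a\in\Z$.
\end{Lem}
\begin{proof}
We have $L=\{0,\dots,4\}$, and $w_k=\pm1/6$ for $k\in L$. So \eqref{eq:ineq}
fails only if the five terms can all be positive. Thus it holds if and only if
$w_0\cdots w_4>0$. In that case there are $\eta$ with exactly one negative term.
These give equality, so the parameters are resonant.

The hypotheses give $\ga_k^3=(\be/\al)^3=(\al\be)^3=1$, and hence
$\al^3=\be^3=\pm1$. Resonance forces the sign $+$. This proves that
\eqref{eq:ineq} implies $3a\in\Z$.

Conversely, suppose that $\al^3=1$ and that \eqref{eq:ineq} fails. Replace
$(a,b)$ by $(b-\frac12,a+\frac12)$. This changes the sign of $w_0$ and keeps the
other $w_k$. The new parameters satisfy \eqref{eq:ineq} and have $\al^3=-1$,
contrary to what we have just proved.
\end{proof}

\section{Proof of Theorem \ref{th:core}}
By Lemma \ref{lem:tau} (iii), we may assume that the parameters are rational. By
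Proposition \ref{prop:pos} and Lemma \ref{lem:ineq}, $\Mon^\circ$ is finite if
and only if all conjugates satisfy \eqref{eq:ineq}.

\subsection{The ``if'' part}\label{sub:if}
Condition (C) is stable under conjugation, so it is covered by
Lemma \ref{lem:parity}. In the cases (A) and (B), we claim that
\begin{equation}\label{eq:sum}
 \sum_{k=0}^{n+1}y(\om_k^\sigma)\le\frac12\qquad\text{for all }\sigma ,
\end{equation}
which implies \eqref{eq:ineq} for every conjugate. In the case (B), three of the
$\om_k$ are primitive sixth roots of unity and the others are $1$, so the sum is
$1/2$. In the case (A), at most two of them, $\om$ and $\om'$, differ from $1$.
For a Schwarz pair we apply Fact \ref{fact:Schwarz}. Otherwise
$y(\om)+y(\om')=1/2$. This equality is equivalent to $\om'=-\om^{\pm1}$, so it
holds for all conjugates. This argument for (A) and (B) is also valid for $n=2$.

\subsection{The ``only if'' part}\label{sub:onlyif}
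Let $\bar y(\om)$ be the mean of $y(\om^\sigma)$ over all $\sigma$.

\begin{Lem}\label{lem:mean}
If $\om\ne1$ is a root of unity, then $\bar y(\om)\ge1/6$. Equality holds only
if $\om$ has order $6$.
\end{Lem}
\begin{proof}
The function $h(y)=\log(2\sin\pi y)$ is increasing and strictly concave on
$(0,1/2]$, and $h(1/6)=0$. We have $h(y(\om))=\log|1-\om|$, and the norm of
$1-\om$ is a nonzero integer. So the mean of $h(y(\om^\sigma))$ is nonnegative,
and Jensen's inequality gives $h(\bar y(\om))\ge0$. Equality requires
$y(\om^\sigma)=1/6$ for all $\sigma$.
\end{proof}

Suppose that $\Mon^\circ$ is finite, and let $l\in L$. In \eqref{eq:ineq} we can
make every term nonnegative, except possibly the $l$th. Hence
\begin{equation}\label{eq:drop}
 \sum_{k\ne l}y(\om_k^\sigma)-y(\om_l^\sigma)\le\frac12
 \qquad\text{for all }\sigma\text{ and all }l\in L .
\end{equation}

\emph{Case 1: $\om_l=1$ for some $l\in L$.} Here we allow $n=2$. Now
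\eqref{eq:drop} gives \eqref{eq:sum}. We average over $\sigma$ and apply
Lemma \ref{lem:mean}. At most three of the $\om_k$ differ from $1$. If three do,
then they all have order $6$, and (B) holds. Suppose that at most two do. If
\eqref{eq:sum} is an equality for one $\sigma$, then it is an equality for all
$\sigma$, as we saw above. Otherwise Fact \ref{fact:Schwarz} applies. In both
cases (A) holds.

\emph{Case 2: $\om_l\ne1$ for all $l\in L$.} Choose $l\in L$ with $\bar y(\om_l)$
minimal, and let $l'$ be any other element of $L$. Averaging \eqref{eq:drop}, we
get
\[
 \frac12\ \ge\sum_{k\ne l,l'}\bar y(\om_k)+\big(\bar y(\om_{l'})-\bar y(\om_l)\big)
 \ \ge\ \frac{|L|-2}{6}.
\]
Since $n\ge3$, we have $|L|\ge5$. Hence $|L|=5$, that is, $n\in\{3,4\}$, and
equality holds throughout for every $l'$. It follows that $\bar y(\om_k)=1/6$
for all $k\in L$, and that $\om_5=1$ if $n=4$. Lemmas \ref{lem:mean} and
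\ref{lem:parity} now give (C). This proves Theorem \ref{th:core}. \qed

\subsection{Two variables}
\begin{Prop}\label{prop:n=2}
Let $n=2$ and $c_1,c_2\notin\Z$, and let $D$ be the number of nonresonant $I$.
Then $\Mon^\circ$ is finite if and only if the parameters are rational and one
of the following holds:
\begin{enumerate}
\item[(a)] $D\le1$;
\item[(b)] $D=2$ and $\{d_k,d_3\}$ is a Schwarz pair, where $k$ is any index
 that lies in exactly one of the two nonresonant sets;
\item[(c)] $D=3$, $d_3=1/3$, and $(d_0,d_1,d_2)$ is a permutation of
 $(\frac12,\frac13,\frac13)$;
\item[(d)] $D=4$ and Kato's conditions in Fact \ref{fact:KG} hold.
\end{enumerate}
\end{Prop}
\begin{proof}
We may assume that the parameters are rational. The case $D\le1$ follows from
Proposition \ref{prop:pos}, and $D=4$ is Kato's theorem.

Let $D=2$. By \eqref{eq:sine}, the two nonzero $\la_I$ have a real ratio. By
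Lemma \ref{lem:tau} (i), they can be named $\la,\la'$ so that
\[
 \la+\la'=1-\de,\qquad \la+\ga_k^{-1}\la'=1+\ga_k^{-1}.
\]
Thus $|1-\de|^2-|1+\ga_k|^2=\la\overline{\la'}\,|1-\ga_k|^2$. So $\la$ and
$\la'$ have the same argument if and only if $|1+\ga_k|<|1-\de|$. This reads
$\sin\pi|w_k|<\cos\pi|w_3|$, that is, $y(\om_k)+y(\om_3)<1/2$. Now
Proposition \ref{prop:pos} and Fact \ref{fact:Schwarz} give (b).

Let $D=3$. Condition (c) is a case of (B), so it is sufficient by
Subsection \ref{sub:if}. Conversely, suppose that $\Mon^\circ$ is finite. If
$w_3=0$, then $H(-\vep)=H(\vep)$. If two of $w_0,w_1,w_2$ vanish, then $H$
depends on only one of $\vep_1$, $\vep_2$ and $\vep_1\vep_2$. In either case $D$
would be even. So $w_3\ne0$, and at most one of $w_0,w_1,w_2$ vanishes. If one
does, then Case 1 of Subsection \ref{sub:onlyif} gives (c).

It remains to exclude the case where no $w_k$ vanishes. Then $\de\ne\pm1$, and
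Lemma \ref{lem:tau} (iv) and Fact \ref{fact:ST} give $\Rf^\circ=G_{25}$. So $\de$
has order $3$. Since $D=3$, the vectors $\uu$ and $M_k\uu$ are not proportional.
Hence $|1+\ga_k|^2/|1-\de|^2=1/3$ by \eqref{eq:unitary}. We obtain
$|w_1|=|w_2|=|w_3|=1/6$. Take $\eta$ that gives equality in \eqref{eq:ineq}.
Since $\eta_3$ is unconstrained, we have $\eta_3w_3=1/6$, and so
\[
 \eta_0w_0+(\eta_1w_1+\eta_2w_2)=\tfrac13 .
\]
As $0<|w_0|\le1/2$, the bracket must vanish. Changing the signs of $\eta_1$ and
$\eta_2$ then produces a second resonant set. This contradicts $D=3$.
\end{proof}

\section{Proof of Theorem \ref{th:series}}
We keep the hypotheses of the theorem and write $F=F_C(a,b,c;x)$. The constant
$p_\emptyset$ is finite and nonzero, even if $Z\ne\emptyset$. We first extend
$u$ to that case by means of the Mellin--Barnes integrand
\[
 \Phi(\nu)=\frac{\prod_{k=1}^n\Ga(-\nu_k)\Ga(1-c_k-\nu_k)}
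 {\Ga(1-a-|\nu|)\Ga(1-b-|\nu|)}\,x^\nu,\qquad |\nu|=\nu_1+\dots+\nu_n .
\]
Let $\Pi$ be the set of $\nu$ with $\nu_k\in\N\cup(1-c_k+\N)$ for all $k$. For
$J\subset[n]\setminus Z$, let $\Pi_J$ consist of those $\nu\in\Pi$ for which
$J=\{k\mid\nu_k\notin\Z\}$. Using iterated residues, we put
\[
 u_J=(-1)^n\sum_{\nu\in\Pi_J}\Res_\nu\Phi,\qquad u=\sum_Ju_J .
\]
If $Z=\emptyset$, then all poles are simple, and
$(-1)^n\Res_\nu\Phi$ for $\nu=m+\sum_{k\in J}(1-c_k)\one_k$ is the $m$th term of
$q_Jf_J$. So $u_J=q_Jf_J$, in agreement with our earlier notation.

\begin{Lem}\label{lem:limit}
Let $Z\neq\emptyset$. The series $u_J$ converge to solutions, and
\[
 \CM_0F=F-p_\emptyset u,\qquad \CM_0u_J=u_J-\Lambda_Ju,\qquad
 \Lambda_J=\frac{1+(-1)^{|Z|}\ga_J^2/(\al\be)}
 {\prod_{k\in[n]\setminus Z}(1-\ga_k^{-\vep_k(J)})}.
\]
\end{Lem}
\begin{proof}
Let each $c_k$ with $k\in Z$ vary in the closed disc of radius $1/4$ about its
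given value, and keep the set $\Pi$ fixed. For $\nu\in\Pi$, let $R_\nu$ be
$(2\pi\ii)^{-n}$ times the integral of $\Phi$ over a product of circles about
the $\nu_k$. We take radius $1/2$ for $k\in Z$ and a small radius for
$k\notin Z$. Then $R_\nu$ is holomorphic on the polydisc of parameters, and it
equals $\Res_\nu\Phi$ at the center. Where no $c_k$ is an integer, we have
\[
 (-1)^n\sum_{\nu\in\Pi_J}R_\nu=\sum_{I\setminus Z=J}q_If_I .
\]
This series converges uniformly on the distinguished boundary of the polydisc,
and locally uniformly for $x$ in the universal cover of $D_C\cap X$. By the
maximum principle, it converges in the same way on the whole polydisc. So it is
a holomorphic family of solutions.

Where no $c_k$ is an integer, \eqref{eq:M0} gives the two formulas with
$\sum_{I\setminus Z=J}\la_I$ in place of $\Lambda_J$. By \eqref{eq:g}, this sum
equals
\[
 \frac{1+(-1)^{|Z|}\ga_Z\ga_J^2/(\al\be)}
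 {\prod_{k\in[n]\setminus Z}(1-\ga_k^{-\vep_k(J)})}.
\]
We pass to the center by Lemma \ref{lem:holo}.
\end{proof}

For $\nu\in\Pi$, let $j(\nu)$ be the number of $k\in Z$ with $\nu_k\ge0$. Let
$\mu(\nu)\in\{0,1,2\}$ be the number of positive integers among $a+|\nu|$ and
$b+|\nu|$.

\begin{Lem}\label{lem:log}
If $\mu(\nu)>j(\nu)$, then $\Res_\nu\Phi=0$. Otherwise it is $x^\nu$ times a
nonzero polynomial of degree $j(\nu)-\mu(\nu)$ in the $\log x_k$, $k\in Z$.
\end{Lem}
\begin{proof}
Let $T=\{k\in Z\mid\nu_k\ge0\}$, the set of indices with a double pole. For small
$v$ we have
\[
 \Phi(\nu+v)=x^{\nu+v}\,
 \frac{(v_1+\dots+v_n)^{\mu}\,h(v)}{v_1\cdots v_n\prod_{k\in T}v_k},
\]
where $h$ is holomorphic and $h(0)\ne0$. The residue is the coefficient of
$\prod_{k\in T}v_k$ in $x^{\nu+v}(\sum_kv_k)^\mu h(v)$. It vanishes if $\mu>j$.
Otherwise its part of highest degree is $\mu!\,h(0)x^\nu$ times the elementary
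symmetric polynomial of degree $j-\mu$ in the $\log x_k$, $k\in T$.
\end{proof}

We need one more observation. Suppose that $Z=\{l\}$ and that every
$J\subset[n]\setminus\{l\}$ is resonant. Taking $J=\emptyset$, we may assume
$\al=1$. Then $\ga_J\in\{1,\be\}$ for all these $J$, and hence
\begin{equation}\label{eq:Z=1}
 \ga_k=\be\ne1\quad(k\in[n]\setminus\{l\}),\qquad \be=-1\ \text{ if }n\ge3 .
\end{equation}
In particular, $\Lambda_J=2^{2-n}$ for all $J$.

\subsection{The ``if'' part}
By Fact \ref{fact:reg}, it suffices to show that $F$ has a finite orbit under
$\Mon$.

Assume (S1). Then $q_I\ne0$ exactly for the nonresonant $I$. So
$\ee_I\mapsto q_If_I$ identifies $V^\circ$ with an invariant space of solutions.
This space contains $F$, because $\emptyset$ is nonresonant. Hence the orbit of
$F$ is finite.

If (S2) holds with $Z=\emptyset$, then $u=0$, and $\Mon$ fixes $F$.

Assume (S2) with $Z=\{l\}$, or (S3). We check that $\mu(\nu)\ge j(\nu)$ on
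$\Pi$. In the first case, if $\nu\in\Pi_J$ and $j(\nu)=1$, then $a+|\nu|$ and
$b+|\nu|$ exceed $a^J$ and $b^J$ by an element of $\N$, and $J$ is positive. In
the second case, $|\nu|\ge0$ if $j(\nu)=2$, and $|\nu|\ge1-\max(c_1,c_2)$ if
$j(\nu)=1$. So the inequality holds in both cases, and no $u_J$ contains a
logarithm. Therefore $\CM_k$ multiplies $u_J$ by $\ga_k^{-1}$ if $k\in J$, and
fixes it otherwise. Since $\Lambda_\emptyset\neq0$, Lemma \ref{lem:limit} shows
that $\Mon$ fixes $F-p_\emptyset u_\emptyset/\Lambda_\emptyset$. It remains to
see that $u_\emptyset$ has a finite orbit.
\begin{itemize}
\item In the case (S3), we have $u_\emptyset=u$ and $\Lambda_\emptyset=2$. So
 $\CM_0u=-u$.
\item In the case (S2) with $n=2$, let $k\ne l$. Then $\CM_0$ exchanges
 $u_\emptyset$ and $-u_{\{k\}}$, and $\ga_k$ is a root of unity.
\item In the case (S2) with $n\ge3$, put $v_\eta=\sum_J(\prod_{k\in J}\eta_k)u_J$
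 for $\eta\in\{\pm1\}^{[n]\setminus\{l\}}$. By \eqref{eq:Z=1},
 $\CM_1,\dots,\CM_n$ permute the $v_\eta$. The transformation $\CM_0$ changes
 the sign of $v_{(1,\dots,1)}=u$ and fixes the other $v_\eta$. Finally,
 $u_\emptyset$ is the mean of the $v_\eta$.
\end{itemize}
In each case the orbit is finite.

\subsection{The ``only if'' part}
Suppose that $F$ is algebraic, and let $W$ be the span of its orbit. Then $\Mon$
acts on $W$ through a finite group. Since $p_\emptyset\ne0$, we have $u\in W$.
Separating the eigenvalues of the $\CM_k$ with $k\in[n]\setminus Z$, we get
$u_J\in W$ for all $J$.

First let $Z=\emptyset$. If $u=0$, then every $I$ is positive. So (S2) holds, and
the parameters are rational by Lemma \ref{lem:tau} (ii). Suppose that $u\ne0$.
The space $W$ is spanned by $F=f_\emptyset$ and the $f_I$ with $q_I\ne0$, and
these are orthogonal for an invariant inner product. By \eqref{eq:M0} and
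\eqref{eq:unitary},
\begin{equation}\label{eq:pq}
 p_I\ne0\iff q_I\ne0\qquad\text{for all }I\text{ with }f_I\in W .
\end{equation}
Hence $\la_\emptyset\ne0$, that is, $a,b\notin\Z$. If $I$ is resonant, then
$p_Iq_I=0$, and \eqref{eq:pq} excludes $q_I\neq0$. So $I$ is positive. It follows
that $W\simeq V^\circ$. Thus (S1) holds, and the parameters are rational by
Lemma \ref{lem:tau} (iii).

Now let $Z\ne\emptyset$. For $k\in Z$, the transformation $\CM_k$ acts on the
series $u$ by $\log x_k\mapsto\log x_k+2\pi\ii$. Since the orbit of $u$ is
finite, $u$ contains no logarithm. By Lemma \ref{lem:log}, $\mu\ge j$ on $\Pi$.
We apply this to $\nu=\sum_{k\in J}(1-c_k)\one_k$. For every
$J\subset[n]\setminus Z$, at least $|Z|$ of $a^J$ and $b^J$ are positive
integers. In particular, $|Z|\le2$.

If $|Z|=1$, then (S2) holds, and we may assume \eqref{eq:Z=1}. For $k\notin Z$,
we have $\mu=j=1$ at $\nu=(1-c_k)\one_k$. Hence $u_{\{k\}}$ is a nonzero
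eigenvector of $\CM_k$ in $W$, with eigenvalue $\be^{-1}$. So $\be$ is a root of
unity, and the parameters are rational.

If $|Z|=2$, then $a^J,b^J\in\Z$ for all $J\subset[n]\setminus Z$. This forces
$Z=[n]$, so $n=2$. At $\nu=(1-c_k)\one_k$ we have $j\ge1$, and therefore
$\max(a,b)\ge c_k$. Thus (S3) holds. \qed

\begin{Rem}
If $c_1,\dots,c_n\notin\Z$, then the space of algebraic solutions is spanned by
the $f_I$ that it contains, because it is stable under $\CM_1,\dots,\CM_n$. So
Theorem \ref{th:series} determines this space.
\end{Rem}

\section{Proof of Theorem \ref{th:system}}
By the symmetries of Subsection \ref{sub:sym}, we may take $K_0=\{0\}$ in (R3).
The condition then says that $a,b,c_1,c_2$ are integers with
\begin{equation}\label{eq:R3}
 0<a<c_k\le b\le c_1+c_2-2\qquad(k=1,2).
\end{equation}

\subsection{The ``if'' part}
Under (R1), exactly one of $a^I$ and $b^I$ is an integer for each $I$. So all
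$q_I$ vanish or all $p_I$ vanish. Hence $\CM_0=1$ and $\Mon\simeq(\Z/2\Z)^n$.

Under (R2), we may assume $l=0$. Then $\al=\be$ and $c_1,\dots,c_n\notin\Z$. If
$|I|\equiv e$, then $p_I=q_I=0$. Every other $I$ differs from such a set in one
element, so it is nonresonant. The solution space is therefore the direct sum of
$V^\circ$ and of lines on which $\Mon$ acts by roots of unity. By
\eqref{eq:sine},
\begin{equation}\label{eq:square}
 \la_I=(-1)^{b-a}C\,(-1)^{|I|}\sin^2\pi a^I .
\end{equation}
So the nonzero $\la_I$ have the same argument, and the same is true for each
conjugate. By Proposition \ref{prop:pos}, $\Mon$ is finite.

Under \eqref{eq:R3}, the series $F_C$ is algebraic by (S3). The series in
$f_{\{k\}}$ terminates in degree $c_k-1-a\le c_k-2$. The series in
$f_{\{1,2\}}$ terminates in degree $c_1+c_2-2-b\le\min(c_1,c_2)-2$. In each case
this happens before a denominator $(2-c_k)_{m_k}$ vanishes. We thus obtain three
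Laurent polynomial solutions. Their exponents and those of $F_C$ lie in four
different quadrants, so the four solutions are independent. Hence all solutions
are algebraic.

\subsection{The ``only if'' part}
\begin{Lem}\label{lem:Frob}
Suppose that $\Mon$ is finite, and let $k\in[n]$. Then $c_k\in\Q$ and $c_k\ne1$.
If $c_k$ is an integer greater than $1$ and $I\subset[n]\setminus\{k\}$, then
$a^I$ or $b^I$ lies in $\{1,\dots,c_k-1\}$.
\end{Lem}
\begin{proof}
The transformations $\CM_1,\dots,\CM_n$ commute and have finite order. By
moderate growth, every solution on $D_C\cap X$ is a series $\sum C_\nu x^\nu$
whose exponents lie in finitely many sets $\nu^0+\N^n$ with $\nu^0\in\Q^n$. The
equations \eqref{eq:system} read
\begin{equation}\label{eq:rec}
 \nu_k(\nu_k+c_k-1)C_\nu=(a+|\nu|-1)(b+|\nu|-1)C_{\nu-\one_k}.
\end{equation}
An exponent of a nonzero solution with $|\nu|$ minimal therefore lies in
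$\Sigma=\prod_k\{0,1-c_k\}$. So a solution is determined by its coefficients on
$\Sigma$. As the rank is $2^n$, we have $|\Sigma|=2^n$, and these coefficients
can be prescribed freely. This gives the first assertion.

For the second, put $\nu=\sum_{i\in I}(1-c_i)\one_i$, and take a solution with
$C_{\nu-(c_k-1)\one_k}\ne0$. The left side of \eqref{eq:rec} vanishes at $\nu$.
Suppose that $(a^I-t)(b^I-t)\ne0$ for $t=1,\dots,c_k-1$. Then \eqref{eq:rec}
gives $C_{\nu-t\one_k}=0$ successively for these $t$, which is a contradiction.
\end{proof}

Suppose that $\Mon$ is finite and the parameters are resonant. By
Lemma \ref{lem:Frob}, $c_1,\dots,c_n$ are rational. By resonance, so is one of
$a$ and $b$, say $a$. Applying the inversion and the lemma again, we get
$c_0\in\Q$. Thus all parameters are rational, and we may use every symmetry.

\emph{Case 1: at most one of $c_0,\dots,c_n$ is an integer.} We may assume that
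$c_1,\dots,c_n\notin\Z$. If $\CM_0=1$, then all $p_I$ vanish or all $q_I$ vanish,
by \eqref{eq:M0}. Hence $V^\circ=0$, and Lemma \ref{lem:tau} (ii) gives (R1).

Let $\CM_0\neq1$. By \eqref{eq:unitary}, the equivalence \eqref{eq:pq} holds for
every $I$. So $p_I=q_I=0$ for each resonant $I$. This means that $a^I$ and $b^I$
are both integers and exactly one of them is positive. Since a resonant $I$
exists, we have $c_0\in\Z$, and \eqref{eq:square} holds. The group $\Mon^\circ$
is finite, being a quotient of $\Mon$. By Proposition \ref{prop:pos}, all
nonresonant $I$ have the same parity. So every $I$ of the other parity is
resonant, and (R2) holds with $l=0$.

\emph{Case 2: at least two of $c_0,\dots,c_n$ are integers.} We may assume that
the integers among $c_1,\dots,c_n$ are $c_1,\dots,c_z$ with $z\ge2$, that they
are positive, and that $a\le b$. Put $\ell_k=c_k-1$. By Lemma \ref{lem:Frob},
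$\ell_k\ge1$ for $k\le z$. Let $J\subset\{z+1,\dots,n\}$ and $1\le k\le z$. We
apply the lemma to $I=J\cup\{1,\dots,k-1\}$. It shows that $a^J$ or $b^J$ is an
integer in the interval
\[
 (\ell_1+\dots+\ell_{k-1},\ \ell_1+\dots+\ell_k].
\]
These $z$ intervals are disjoint. Hence $z=2$, and $a^J,b^J\in\Z$ for every $J$.
The latter forces $n=2$. Taking $J=\emptyset$, we get
$0<a\le\ell_1<b\le\ell_1+\ell_2$. Exchanging the indices $1$ and $2$ gives
$a\le\ell_2<b$. This is \eqref{eq:R3}, and the theorem is proved. \qed

\section{Structure of the exceptional groups}\label{sec:str}
We identify the groups that occur in (C) and in one case of (B).

\begin{Th}\label{th:str}
\begin{enumerate}
\item[(i)] If $n=3$ and \textup{(C)} holds, then $\dim V^\circ=3$ and
 $\Rf^\circ=G_{25}$.
\item[(ii)] Suppose either that $n=4$ and \textup{(C)} holds, or that $n=3$,
 $d_1=d_2=d_3=1/3$ and $d_0=d_4=1/2$. Then $\dim V^\circ=6$,
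 $\Rf^\circ=W(E_6)$ and $\Mon^\circ\simeq W(E_6)\times\Z/3\Z$.
\end{enumerate}
\end{Th}
\begin{proof}
In all these cases, $\Rf^\circ$ is finite and irreducible by
Theorem \ref{th:core} and Lemma \ref{lem:tau} (iv).

(i) By the proof of Lemma \ref{lem:parity}, equality holds in \eqref{eq:ineq} for
exactly five $\eta$. The two $\eta$ attached to one set $I$ give sums whose mean
is $\pm w_0\ne1/2$. So the five $\eta$ belong to five different sets, and
$\dim V^\circ=8-5=3$. Since $\de$ has order $3$, Fact \ref{fact:ST} applies.

(ii) Put $\vep'_k=\vep_k(I)\sgn w_k$ for $k\in[n]$. By Lemma \ref{lem:ineq}, $I$
is nonresonant if and only if $\sum_k\vep_k'=0$ when $n=4$, and
$\sum_k\vep'_k=\pm1$ when $n=3$. In either case there are six such vectors
$\vep'$, and modulo $3$ they span a space of dimension $3$.

Let $\zeta=e^{2\pi\ii/3}$ and $N_k=\ga_k^{-1}M_k$. Then
$N^m=N_1^{m_1}\cdots N_n^{m_n}$ multiplies $\ee_I$ by $\zeta^{\vep'\cdot m}$. So
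the $N_k$ generate a group of order $27$. Since $\de=-1$, the nonzero $\la_I$ are
positive, and we use the invariant inner product with
$\langle\ee_I,\ee_I\rangle=\la_I$. Then $\langle\uu,\uu\rangle=2$ and
$M_0v=v-\langle v,\uu\rangle\uu$. Moreover,
\[
 \langle N^m\uu,\uu\rangle=\sum_I\la_I\zeta^{\vep'\cdot m}
 =\tau(m)\prod_k\ga_k^{-m_k}.
\]
The middle expression is real, because $H(-\vep)=H(\vep)$ in both cases. The
right side lies in $\Z[\zeta]$, because $\al^6=\be^6=\ga_k^3=1$. Hence these
inner products are rational integers.

It follows that the $\Rf^\circ$-orbits of the $N^m\uu$ form an irreducible simply
laced root system of rank $6$, with Weyl group $\Rf^\circ$. The $N_k$ are
automorphisms of this root system. The automorphism groups of $A_6$ and $D_6$
have orders $2\cdot7!$ and $2^6\cdot6!$, and neither is divisible by $27$. So the
type is $E_6$. Its automorphism group is $W(E_6)\times\{\pm1\}$, and $N_k$ has
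order $3$. Thus $N_k\in W(E_6)$, and $\Mon^\circ$ is generated by $W(E_6)$ and
the scalar $\zeta$.
\end{proof}

\begin{Ex}
Under (S1), the branches of $F_C$ span a copy of $V^\circ$. So $\Mon^\circ$ is the
Galois group of the minimal polynomial of $F_C$ over $\C(x)$. For the parameters
below, all $s_K$ are positive and (S1) holds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
 (a,b)&c&\text{case}&\dim V^\circ&\Rf^\circ\\ \hline
 (\frac13,\frac23)&(\frac13,\frac13,\frac23)&\text{(C)}&3&G_{25}\\
 (\frac16,\frac23)&(\frac13,\frac13,\frac23)&\text{(B)}&6&W(E_6)\\
 (\frac13,\frac23)&(\frac13,\frac13,\frac23,\frac23)&\text{(C)}&6&W(E_6)
\end{array}
\]
Each of the three series is algebraic. By Theorem \ref{th:system}, each of the
three systems also has transcendental solutions.
\end{Ex}

\end{document}
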